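\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\An}{\mathcal A}

\begin{document}
\title[Zero-dimensional spectral measures along iets]{Zero-Dimensional Spectral Measures for Operators Along Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Schr\"odinger operators along almost every interval exchange transformation of genus at least two have spectral measures of packing dimension zero, and that their wave packets spread more slowly than any power of time. The result holds at every nonzero coupling, under an explicit nondegeneracy condition. It is in sharp contrast with the Sturmian case.
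\end{abstract}

\maketitle

\section{Introduction and Main Result}

Cobo, Gutierrez and de Oliveira \cite{CGO} studied the operators
\begin{equation}\label{ham}
(H_x\psi)(n)=\psi(n+1)+\psi(n-1)+V(\omega_n(x))\,\psi(n),\qquad \psi\in l^2(\Z),
\end{equation}
where $\omega(x)$ is the itinerary of a point $x$ under an interval exchange transformation (iet) of $d$ intervals, and $V:\{1,\dots,d\}\to\R$ is injective. They proved that for almost every iet the spectrum is a Cantor set of measure zero, and that it is purely singular continuous for almost every $x$. At this level of precision, iets behave like the Sturmian models of quasicrystals, which are the case $d=2$.

Singular continuous spectrum, however, is compatible with very different kinds of quantum motion. Sturmian operators whose frequency has bounded density have $\alpha$-continuous spectral measures for some $\alpha>0$ \cite{DKL}, so their wave packets spread at least like a power of time. For almost every frequency and large coupling, their density of states has positive dimension \cite{CQ}. Here we show that this picture breaks down in higher genus, however small the coupling is.

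\medskip
\noindent{\bf Interval exchanges.}
Fix an irreducible permutation $\pi$ of $\{1,\dots,d\}$, and let $\lambda$ belong to the open simplex $\Delta^{d-1}$. Put
\[
a_i=\sum_{j\le i}\lambda_j,\qquad b_i=\sum_{\pi(j)\le i}\lambda_j,\qquad 0\le i\le d .
\]
The iet $T=T_\lambda$ translates $I_i=[a_{i-1},a_i)$ onto $[b_{\pi(i)-1},b_{\pi(i)})$, and $\omega_n(x)=i$ means $T^nx\in I_i$. A word is {\it legal} if it occurs in some itinerary. The transfer matrix of a word $u=u_1\dots u_n$ is
\[
A_u(z)=S_{u_n}(z)\cdots S_{u_1}(z),\qquad S_i(z)=\begin{pmatrix} z-V(i)&-1\\ 1&0\end{pmatrix},
\]
and $A_n(x,z)$ is that of $\omega_1(x)\dots\omega_n(x)$. We write $\Sigma$ for the spectrum, $\mu_x$ for the spectral measure of $H_x$ and $\delta_0$, and $\nu=\int_0^1\mu_x\,dx$ for the density of states. The averaged probability of finding the particle beyond distance $t^\alpha$ at time $t$ is
\[
P_x(\alpha,t)=\frac2t\int_0^\infty e^{-2s/t}\sum_{|n|>t^\alpha}|\langle\delta_n,e^{-isH_x}\delta_0\rangle|^2\,ds .
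\]

\medskip
\noindent{\bf Free energies.}
Consider the graph whose vertices are the symbols $a_0,\dots,a_d,b_0,\dots,b_d$, with the identifications $a_0=b_0$ and $a_d=b_d$. Each letter $i$ contributes two edges:
\begin{itemize}
\item a {\it left edge} from $a_{i-1}$ to $b_{\pi(i)-1}$, labelled $S_i$;
\item a {\it right edge} from $b_{\pi(i)}$ to $a_i$, labelled $S_i^{-1}$.
\end{itemize}
The graph is a disjoint union of oriented cycles, which are the loops around the singular points of the suspension surface of $T$. If there are $s$ of them, the {\it genus} of $\pi$ is $(d+1-s)/2$.

Multiplying the labels along a cycle $\mathfrak c$, later edges to the left, we obtain a matrix with trace $t_{\mathfrak c}(E)$. We call $E\in\R$ {\it free} if there are real numbers $\varphi_{\mathfrak c}$ with sum zero such that $t_{\mathfrak c}(E)=2\cos\varphi_{\mathfrak c}$ for all $\mathfrak c$. As we explain after the theorem, there are usually no free energies at all.

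\begin{Theorem}\label{main}
Let $\pi$ be irreducible of genus at least two. There is a set $\mathcal F\subset\Delta^{d-1}$ of full Lebesgue measure such that the following holds for every $\lambda\in\mathcal F$ and every injective $V$.
\begin{enumerate}
\item[(i)] For $\nu$-almost every non-free energy $E$, and for all $x\in[0,1)$,
\[
\lim_{\epsilon\to0}\frac{\log\nu([E-\epsilon,E+\epsilon])}{\log\epsilon}=0,\qquad
\lim_{n\to\infty}\frac{\log\max_{j\le n}\|A_j(x,E)\|}{\log n}=\infty .
\]
\item[(ii)] Suppose that $\Sigma$ contains no free energy. Then, for almost every $x$, all spectral measures of $H_x$ are carried by a set of packing dimension zero, and
\[
\lim_{t\to\infty}P_x(\alpha,t)=0\qquad\text{for every }\alpha>0 .
\]
\end{enumerate}
\end{Theorem}

Say that $\pi$ is {\it exceptional} if its graph has exactly two cycles, one through $a_0$ and the other through $a_d$. This cannot happen when $d$ is even. Say that $V$ is {\it dissociated} if $\sum\epsilon_iV(i)\ne0$ for every nonzero $\epsilon\in\{-1,0,1\}^d$ with $\sum\epsilon_i=0$. This only excludes finitely many hyperplanes, and $V(i)=2^i$ is an example. Lemma~\ref{free} below gives

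\begin{Corollary}
If $\pi$ has genus at least two and is not exceptional, and $V$ is dissociated, then the conclusions of Theorem~\ref{main}(ii) hold for every $\lambda\in\mathcal F$ and the potential $gV$, at every coupling $g\neq0$.
\end{Corollary}

For exceptional $\pi$ the free energies form an explicit interval of length four, and Theorem~\ref{main}(i) applies outside it. For the permutation $(4,3,2,1)$ there is a single cycle, of trace $2+(V(1)-V(2)+V(3)-V(4))^2$. So part (ii) applies as soon as $V(1)+V(3)\ne V(2)+V(4)$.

By \cite{CGO} the spectral measures in Theorem~\ref{main} have no atoms. Thus a typical iet of higher genus has no bound states, and yet no power-law spreading of the bulk of a wave packet. Earlier work on iet potentials \cite{CGO,CDK} concerns the measure of the spectrum and the spectral type, and we know of no earlier result on dimensions or transport in higher genus.

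Luck \cite{Luck} argued heuristically that an aperiodic modulation destroys power-law scaling when its fluctuations grow like a positive power of the length. For iets such fluctuations were found by Zorich \cite{Zo2}, and their exponent is positive in genus at least two by Forni's theorem \cite{Fo}. Our proof turns this into a rigorous mechanism, in three steps.
\begin{enumerate}
\item The traces $t_{\mathfrak c}$ are invariant under renormalization, like the Fricke--Vogt invariant in the Sturmian case. They force gaps to open near every energy at a positive proportion of scales.
\item As in gap labelling \cite{Be}, the number of states between two gaps is an integer linear function of the word. It therefore has large fluctuations.
\item By the maximum principle, these fluctuations force large transfer matrices on the spectrum.
\end{enumerate}

Some natural questions are left open. We do not treat free energies, nor genus one with $d\ge3$. Our results concern almost every energy with respect to $\nu$, so they do not decide whether the set $\Sigma$ has dimension zero, or whether the moments of the position grow subpolynomially.

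\section{Some related results}

Let $L(z)$ be the Lyapunov exponent. We use the following known facts.

\begin{Theorem}[\cite{Bo,DL}]\label{DLthm}
For almost every $\lambda$, the iet $T_\lambda$ is minimal and uniquely ergodic, and for every injective $V$ one has $\Sigma=\{E\in\R: L(E)=0\}$.
\end{Theorem}

The measure $\nu$ has no atoms, its support is $\Sigma$, and it is the limit of the normalized eigenvalue counting measures of large boxes. By the Thouless formula, $L(z)=\int\log|z-E|\,d\nu(E)$. Theorem~\ref{DLthm} thus says that $L$ is the Green function of $\C\setminus\Sigma$ with pole at infinity, and that $L$ is continuous on $\C$. Consequently $\Sigma$ is regular for the Dirichlet problem, and $\nu$ is the harmonic measure at infinity; see \cite{Si}.

For a word $U$, let $\ell_U(z)\ge0$ be the logarithm of the spectral radius of $A_U(z)$. It is continuous and subharmonic on $\C$.

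\begin{Lemma}\label{free}
The set of free energies is closed. If $\pi$ is not exceptional and $V$ is dissociated, it is empty. If $\pi$ is exceptional, it is an interval of length four.
\end{Lemma}

\begin{proof}
Closedness is clear. For a set $\mathfrak a$ of edges, let $V(\mathfrak a)$ be the sum of $V$ over its left edges minus the sum over its right edges. Left and right edges alternate along a cycle, except at $a_0$ and $a_d$. Moreover,
\[
S_iS_j^{-1}=\begin{pmatrix}1&V(j)-V(i)\\0&1\end{pmatrix},\qquad
S_j^{-1}S_i=\begin{pmatrix}1&0\\V(i)-V(j)&1\end{pmatrix}.
\]
So a cycle that avoids $a_0$ and $a_d$ has trace $2$.

If one cycle contains both vertices, they cut it into arcs $\mathfrak a,\mathfrak a'$, and its trace is $2-V(\mathfrak a)V(\mathfrak a')$. In this case free energies exist only if $V(\mathfrak a)V(\mathfrak a')=0$.

Otherwise the cycles $\mathfrak c_0\ni a_0$ and $\mathfrak c_1\ni a_d$ have traces $E-V(\mathfrak c_0)$ and $E+V(\mathfrak c_1)$. Then $E$ is free exactly when $V(\mathfrak c_0\cup\mathfrak c_1)=0$ and $|E-V(\mathfrak c_0)|\le2$. For exceptional $\pi$ the first condition always holds.

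The linear forms $V(\mathfrak a)$, $V(\mathfrak a')$ and $V(\mathfrak c_0\cup\mathfrak c_1)$ have coefficients in $\{-1,0,1\}$ with sum zero. Suppose that one of them vanishes identically, so that the corresponding set contains the left edge of a letter exactly when it contains its right edge. The sets $\mathfrak a$ (the arc starting at $a_0$) and $\mathfrak c_0\cup\mathfrak c_1$ contain the left edge of $1$. Together with the right edge of $i<d$, they contain the left edge of $i+1$. Hence the set contains all edges. For $\mathfrak a'$ the same follows by descending induction on $\pi(i)$. This is impossible for $\mathfrak a$ and $\mathfrak a'$, and for $\mathfrak c_0\cup\mathfrak c_1$ it means that $\pi$ is exceptional.
\end{proof}

\noindent{\bf The resolution of a word.}
Place a word $u$ of length $n\ge2$ on the sites $1,\dots,n$. For a solution $\psi$ of the difference equation at energy $z\in\C$, put $\|\psi\|_u^2=\sum_{j=1}^n|\psi(j)|^2$. This is a positive Hermitian form $Q_u$ in the vector $(\psi(1),\psi(0))$. We define
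\[
r_u(z)=(\det Q_u)^{-1/2}.
\]
This quantity comes from the subordinacy theory of Jitomirskaya and Last \cite{JL} and of Killip, Kiselev and Last \cite{KKL}.

Let $\psi,\chi$ be solutions with Wronskian one. Put $K(j,i)=\psi(j)\chi(i)-\chi(j)\psi(i)$ for $j>i$, and $K(j,i)=0$ otherwise. Then $\phi=Kf$ is the solution of $(H-z)\phi=f$ with $\phi(0)=\phi(1)=0$. By Lagrange's identity,
\begin{equation}\label{HS}
r_u(z)^{-2}=\sum_{1\le i<j\le n}|K(j,i)|^2\ \ge n-1 .
\end{equation}
If $\|A\|_Q$ denotes the Hilbert--Schmidt norm with respect to a positive form $Q$, then
\begin{equation}\label{det}
\det(Q+A^*QA)=(2+\|A\|_Q^2)\det Q,\qquad A\in SL(2,\C).
\end{equation}

\begin{Lemma}\label{res}
\begin{enumerate}
\item[(a)] $1/r_{uu'}\ge1/r_u+1/r_{u'}$, and $r_u\le r_{u'}$ if $u'$ is a subword of $u$.
\item[(b)] $|r_u(z)-r_u(z')|\le|z-z'|$.
\item[(c)] For real $E$, the restriction of $H$ to the sites of $u$ has at most one eigenvalue at distance less than $r_u(E)$ from $E$.
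\item[(d)] Let $\psi$ be a solution along a legal word $u'uu''$. There is $\phi$ equal to $\psi$ on $u$, such that $\phi$ and $(H-z)\phi$ are supported in $u'uu''$ and
\[
\|(H-z)\phi\|^2\le r_{u'}^2\|\psi\|_{u'}^2+r_{u''}^2\|\psi\|_{u''}^2 .
\]
In particular, the right side is at least $\dist(z,\Sigma)^2\|\psi\|_u^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $Q_{uu'}=Q_u+A_u^*Q_{u'}A_u$. Apply Minkowski's determinant inequality and \eqref{HS}.

(b) Take Hilbert--Schmidt norms in $K(z')-K(z)=(z'-z)K(z)K(z')$.

(c) If there were two such eigenvalues, a nonzero combination $\phi$ of their eigenvectors would satisfy $\phi(1)=0$. With $f=(H-E)\phi$ on $u$, we would have $\|f\|<r_u\|\phi\|$. But $\phi=Kf$ gives $\|\phi\|\le\|f\|/r_u$.

(d) Assume $\psi\ne0$ and place $u''$ on $1,\dots,n$. Choose $\chi$ orthogonal to $\psi$ on $u''$, with Wronskian one, so that $\|\psi\|_{u''}\|\chi\|_{u''}=1/r_{u''}$. Let $f=-\bar\chi/\|\chi\|_{u''}^2$ on $u''$. Then $\|f\|=r_{u''}\|\psi\|_{u''}$, and $(Kf)(j)=-\psi(j)$ for $j=n,n+1$. So $\psi+Kf$ can be continued by zero to the right. The left side is treated in the same way.
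\end{proof}

To prove Theorem~\ref{main} we will construct legal words $w_k$ whose lengths grow exponentially in $k$. We then show that $r_{w_k}(E)$ decays faster than any exponential, for $\nu$-almost every non-free $E$. This is Proposition~\ref{super} in Section~\ref{proofsec}.

\section{Rauzy's Renormalization}

\noindent{\bf Rauzy's map.}
One step of Rauzy induction replaces $T$ by its first return map to $[0,1-\min\{\lambda_d,\lambda_{\pi^{-1}(d)}\})$. After any number of steps we have an exchange of $d$ intervals. The itineraries of these intervals up to their first return are $d$ words, which we call {\it towers}.

Every itinerary is a concatenation of towers. The number of occurrences of a tower per unit length is its {\it width}, that is, the length of its interval. A finite sequence of steps, or {\it path}, determines a substitution which expresses the new towers in terms of the old ones.

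\begin{Lemma}\label{traces}
In the graph of the induced permutation, label the edges with the transfer matrices of the towers and their inverses. Then the list of the traces of the cycles is the same at all steps.
\end{Lemma}

\begin{proof}
Consider one step, with matrices $A_1,\dots,A_d$, and let $e=\pi^{-1}(d)$. Suppose $\lambda_d>\lambda_e$. Then $A_e$ is replaced by $A_dA_e$, the new right endpoint is $b_{d-1}$, and a new vertex $b'=Tb_{d-1}$ appears.

The old left edge of $e$, from $a_{e-1}$ to $b_{d-1}$, is replaced by two edges through $b'$, with total label $A_d^{-1}(A_dA_e)=A_e$. The old right edges of $d$ and $e$, which lead from $b_{\pi(d)}$ through $a_d$ to $a_e$, merge into one edge with label $(A_dA_e)^{-1}$. Nothing else changes. If $\lambda_d<\lambda_e$, apply this argument to $T^{-1}$.
\end{proof}

We collect the ergodic theory we need in one statement; see \cite{Vi} for an exposition. The matrices of the substitutions act on column vectors such as the vector of lengths of the towers.

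\begin{Theorem}[\cite{Ma,Ve,Zo1,Fo}]\label{erg}
Rauzy's map has an invertible extension to the space of zippered rectangles of area one. This extension is conservative and ergodic for an invariant measure in the Lebesgue class, and has the following properties.
\begin{enumerate}
\item[(a)] A point over $(\pi,\lambda)$ has a height vector $\tilde h$, which is transformed by the matrices of the substitutions. It lies in an equivariant subspace $H_\pi\subset\R^d$. Its conditional distribution given $\lambda$ is absolutely continuous on $\{h\in H_\pi:\langle\lambda,h\rangle=1\}$.
\item[(b)] Let $\mathcal G$ be a set of positive measure whose points are preceded and followed by a fixed path with positive matrix. Then $\mathcal G$ has finite measure, and the cocycle induced on $\mathcal G$ is log-integrable.
\item[(c)] If the genus is at least two, the two largest Lyapunov exponents of this cocycle satisfy $\vartheta_1>\vartheta_2>0$, and both occur in $H_\pi$. The Oseledets filtration depends only on $(\pi,\lambda)$.
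\end{enumerate}
\end{Theorem}

\noindent{\bf The loop $\gamma$.}
Fix a path $\gamma$ from $\pi$ to $\pi$ whose substitution $\tau$ has these properties: each $\tau(i)$ contains every letter at least twice, begins with $1$, and ends with $\pi^{-1}(1)$. Any long enough initial path of a typical iet, stopped at a return to $\pi$, will do. Indeed the iet is minimal and the inducing intervals shrink to $0$. Let $\rho>1$ be the Perron eigenvalue of $\tau$.

Given an integer $M$, consider the zippered rectangles which are preceded by $\gamma^M$ and followed by $\gamma^2$. Let $\mathcal G$ be a subset of positive measure whose return times exceed the length of $\gamma^{M+2}$. For a typical zippered rectangle over $\lambda$, we number by $k=1,2,\dots$ the visits to $\mathcal G$ that occur after that many steps.

Each visit comes with a {\it stretch} $\gamma^{M+2}$ of the path, and different stretches are disjoint. In a given stretch, let $U_1^m,\dots,U_d^m$ be the towers after $m$ loops, $0\le m\le M+2$. We call them the words of {\it level} $m$. For the $k$-th stretch we write
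\[
w_k=U_1^1,\qquad \UU_k=\{U_1^M,\dots,U_d^M\}.
\]
Let $h^k$ and $\lambda^k$ be the vectors of lengths and widths of the words of $\UU_k$, and let $n_k=\max_ih^k_i$. For $l\ge k$, let $B(k,l)$ count the words of $\UU_k$ in those of $\UU_l$. Then
\[
h^l=B(k,l)h^k,\qquad \lambda^k=B(k,l)^{\mathsf T}\lambda^l,\qquad \langle\lambda^k,h^k\rangle=1,\qquad n_{k+1}\ge2n_k .
\]
Since the matrix of $\tau$ is positive, $h_i^k\asymp n_k$ and $\lambda^k_i\asymp1/n_k$, with constants depending only on $\gamma$.

\begin{Lemma}\label{osel}
For almost every $\lambda$ and every $M$, we have $k^{-1}\log n_k\to\vartheta_1$, and the following holds. Let $\MM\subset\Z_{\ge0}^d\setminus\{0\}$ be finite, let $P\ge3$ be an integer, and let $\epsilon>0$. Write
\[
k_1=k+j,\qquad k_2=k+2j,\qquad k_3=k+Pj .
\]
For every large $j$, the set of $k$ satisfying all the inequalities below has lower density at least $1/2$:
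\begin{gather}
e^{(\vartheta_1-\epsilon)j}\le \frac{n_{k_1}}{n_k},\ \frac{n_{k_2}}{n_{k_1}}\le e^{(\vartheta_1+\epsilon)j},\qquad \frac{n_{k_3+1}}{n_k}\le e^{2P\vartheta_1j},\label{O1}\\
\big\|B(k_1,k_3)|_{(\lambda^{k_1})^\perp}\big\|\le e^{((P-1)\vartheta_2+\epsilon)j},\label{O2}\\
\big|B(k_2,k_3)\big(\mathbf m-\langle\lambda^{k_2},\mathbf m\rangle h^{k_2}\big)\big|\ge e^{((P-2)\vartheta_2-\epsilon)j}\qquad(\mathbf m\in\MM).\label{O3}
\end{gather}
\end{Lemma}

\begin{proof}
We have $n_l/n_k\asymp\|B(k,l)\|$. A vector outside $\lambda^\perp$ grows at the rate $\vartheta_1$, because its pairing with the widths is conserved. So $\lambda^\perp$ is the Oseledets space of the exponents $\le\vartheta_2$.

Let $F\subset\lambda^\perp$ be the space of exponents $<\vartheta_2$. By Theorem~\ref{erg}(c) there is a linear form $\xi$, depending only on $\lambda$, which vanishes on $F$ but not on $\lambda^\perp\cap H_\pi$. If $\mathbf m-\langle\lambda,\mathbf m\rangle\tilde h\in F$, then $\xi(\tilde h)=\xi(\mathbf m)/\langle\lambda,\mathbf m\rangle$. By Theorem~\ref{erg}(a) this has probability zero. Hence $\mathbf m-\langle\lambda,\mathbf m\rangle\tilde h$ almost surely grows at the rate $\vartheta_2$.

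By Oseledets' theorem, the inequalities therefore hold with $\epsilon/2$ in place of $\epsilon$, and with $\tilde h$ in place of $h$ in \eqref{O3}, on a subset of $\mathcal G$ whose relative measure tends to one as $j\to\infty$. Birkhoff's theorem gives the density.

It remains to replace $\tilde h$ by $h$. At time zero, $h=(1,\dots,1)$ and $h-\tilde h\in\lambda^\perp$. So $|h^l-\tilde h^l|\le e^{(\vartheta_2+o(1))l}$. For fixed $j$, the resulting error in \eqref{O3} is $O(|h^{k_3}-\tilde h^{k_3}|/n_{k_2})$, which tends to zero as $k\to\infty$.
\end{proof}

Let $\mathcal F$ be the set of $\lambda$ for which Theorem~\ref{DLthm} and Lemma~\ref{osel} hold. From now on we fix $\lambda\in\mathcal F$, a potential $V$, and a compact interval $\KK$ of non-free energies.

\section{Gaps and hyperbolicity along a stretch}

In this section we work in one stretch. Put $n=\max_i|U_i^1|$ and
\[
R_m(z)=\min_i r_{U_i^m}(z),\qquad m\ge1 .
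\]
The words of level $m\ge1$ have length $\asymp\rho^mn$. The functions $R_m$ are $1$-Lipschitz, and every word of level $m+1$ has resolution at most $R_m$. By Lemma~\ref{res}(a),
\begin{equation}\label{mink}
R_{m'}(z)\le C\rho^{m-m'}R_m(z),\qquad m'\ge m,\quad z\in\C .
\end{equation}
The positive constants $c,C$ depend on $\gamma$, $V$ and $\KK$, but not on the stretch. Until $M$ is chosen in Lemma~\ref{annulus}, they do not depend on $M$ either.

Our first lemma improves \eqref{mink}. It is the only place where we use that the energies are not free.

\begin{Lemma}\label{gain}
There is $\rho_1>\rho$ such that $R_{m'}(E)\le C\rho_1^{m-m'}R_m(E)$ for all $E\in\KK$ and $m'\ge m$.
\end{Lemma}

\begin{proof}
Let $(p_i)$ be a positive left Perron vector of the matrix of $\tau$, and put $D_m=\rho^{-m}\sum_ip_i/r_{U_i^m}(E)$. By Lemma~\ref{res}(a), $D_m$ is nondecreasing. Also $D_m\asymp\rho^{-m}/R_m$. So it suffices to prove $D_{m+2}\ge(1+c)D_{m-1}$ for $2\le m\le M$.

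Let $w=U_1^m$, and let $A_1,\dots,A_d$ be the transfer matrices of level $m+1$. After a real conjugation we may assume that $Q_w$ is a multiple of the Euclidean form. Suppose that $\|A_i\|_{Q_w}^2\le2+\eta$ for all $i$. Then each $A_i$ is within $O(\sqrt\eta)$ of a rotation. Each letter labels one edge with $A_i$ and one with $A_i^{-1}$. So, by Lemma~\ref{traces}, $t_{\mathfrak c}(E)=2\cos\varphi_{\mathfrak c}+O(\sqrt\eta)$ for some angles with sum zero. By compactness this is impossible for $E\in\KK$ if $\eta$ is a small enough constant. Hence $\|A_i\|^2_{Q_w}>2+\eta$ for some $i$.

Every word of level $m+2$ contains $U_i^{m+1}$ followed by another word of level $m+1$, and both begin with $w$. Write its form $Q$ as the sum of the contributions of its words of level $m$. Group these two copies of $w$ together, and apply \eqref{det} to them before using Minkowski's inequality. They contribute $\sqrt{4+\eta}/r_w$ instead of $2/r_w$. Thus $D_{m+2}\ge D_m+c\rho^{-m}/r_w$. Since $w$ contains all the words of level $m-1$, the last term is at least $cD_{m-1}$.
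\end{proof}

\begin{Lemma}\label{mass}
Let $1\le m\le M-1$, and write $R_m=R_m(E)$. Then
\begin{align*}
\nu([E-R_m/2,E+R_m/2])&\le C/(\rho^mn)&&\text{for all }E\in\R,\\
\nu([E-2R_m,E+2R_m])&\ge c/(\rho^mn)&&\text{for all }E\in\Sigma .
\end{align*}
\end{Lemma}

\begin{proof}
Cut a large box into words of level $m$. This is a perturbation of rank two per word, so Lemma~\ref{res}(c) gives the upper bound.

For the lower bound we may assume, by continuity and Shnol's theorem, that there is a polynomially bounded solution $\psi\neq0$ along some itinerary. Cut this itinerary into words of level $m+1$. There are three consecutive words $u',u,u''$ with $\|\psi\|_{u'}^2+\|\psi\|^2_{u''}\le4\|\psi\|_u^2$, since otherwise $\psi$ would grow exponentially in one direction. Lemma~\ref{res}(d) gives $\phi$ with $\|(H-E)\phi\|\le2R_m\|\phi\|$.

The triple $u'uu''$ lies either in one word of level $m+2$ or across a junction of two. The words $\tau(i)$ have a common first letter and a common last letter, and they contain each letter twice. Hence the triple occurs in every word of level $m+3$. We obtain one copy of $\phi$ in each such word. The copies have disjoint supports, and so do their images under $H-E$. So a large box has at least as many eigenvalues in $[E-2R_m,E+2R_m]$ as it has complete words of level $m+3$.
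\end{proof}

For $E\in\Sigma$ put $y=R_3(E)$. We call $E$ {\it interior} if $[E-y,E+y]\subset\KK$. By \eqref{HS}, $y\to0$ uniformly as $k\to\infty$.

\begin{Lemma}\label{annulus}
There are $\kappa\in(0,1/24]$ and $M$, depending only on $\gamma$, $V$ and $\KK$, with the following properties. For every $E\in\Sigma$,
\begin{equation}\label{small}
R_{M-2}(z)\le\kappa y/200\qquad\text{if }|z-E|\le y/2 .
\end{equation}
If $E$ is interior, there is $\varrho\in[y/6,y/3]$ such that the annulus
\[
\An=\{z\in\C:\ \varrho-\kappa y\le|z-E|\le\varrho+\kappa y\}
\]
is at distance at least $\kappa y$ from $\Sigma$.
\end{Lemma}

\begin{proof}
For $|z-E|\le y/2$ we have $R_3(z)\le3y/2$. Let $E$ be interior and put $\Sigma'=\Sigma\cap[E-y/3,E+y/3]$. By Lemma~\ref{gain}, $R_m\le\delta:=C\rho_1^{-m}y$ on $\Sigma'$.

Take $m$ so large that $2\delta\le y/6$. Around the points of a $5\delta$-separated subset of $\Sigma'$, the intervals of radius $2\delta$ are disjoint and lie in $[E-y/2,E+y/2]$. By the two bounds of Lemma~\ref{mass} there are at most $C\rho^m$ such points. So the set $\{|E'-E|:E'\in\Sigma'\}$ is covered by $C\rho^m$ intervals of total length at most $C(\rho/\rho_1)^my$.

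Fix $m=m_0$ so that this length is less than $y/12$. The complement of the intervals in $[y/6,y/3]$ then contains an interval of length $4\kappa y$, where $\kappa$ is a constant. Let $\varrho$ be its midpoint. Finally, use \eqref{mink} to choose $M\ge m_0+3$ so that \eqref{small} holds.
\end{proof}

We now fix $M$, and let the constants depend on it. For the $k$-th stretch we write $\An_k(E)$ for the annulus, $\Gamma_k(E)$ for its middle circle, and $W_k(E)$ for the part of $\Sigma$ inside this circle. Lemma~\ref{mass}, \eqref{small} and the inequality $r_{w_k}(E)\ge y$ give
\begin{gather}
c/n_k\le\nu(W_k(E))\le C_1/n_k\qquad(E\text{ interior}),\label{Wmass}\\
\nu\big([E-r_{w_k}(E)/2,\,E+r_{w_k}(E)/2]\big)\ge c/n_k\qquad(E\in\Sigma).\label{rmass}
\end{gather}

\begin{Lemma}\label{hyp}
There is a finite set $\MM\subset\Z^d_{\ge0}\setminus\{0\}$ with the following property. Let $E$ be interior for the $k$-th stretch and let $l\ge k$. Suppose that all words of $\UU_l$ end with the same $p\ge0$ words of $\UU_k$.
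\begin{enumerate}
\item[(a)] On $\An_k(E)$ we have $\ell_U\ge1$ for $U\in\UU_l$. For $U_1,\dots,U_r\in\UU_l$,
\[
\Big|\ell_{U_1\dots U_r}-\sum_t\ell_{U_t}\Big|\le\frac{r2^{-p}}{20},\qquad
\Big|L-\sum_{U\in\UU_l}\lambda_U^l\ell_U\Big|\le\frac{2^{-p}}{20}\sum_{U\in\UU_l}\lambda_U^l .
\]
\item[(b)] There is $\mathbf m\in\MM$, independent of $l$, such that for $U\in\UU_l$ the mean of $\ell_U-|U|L$ over a circle $|z-E|=r$ in $\An_k(E)$ is $\mathrm{const}+\delta_U\log r$, where
\[
(\delta_U)_{U\in\UU_l}=B(k,l)\big(\mathbf m-\langle\lambda^k,\mathbf m\rangle h^k\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $z\in\An_k(E)$. All words of $\UU_k$ begin with the same word $w^+$ of level $M-1$, and end with the same word $w^-$ of that level. Let $v$ be the initial vector of a solution at the junction of $w^-w^+$, and let $Q_\pm(v)$ be the squared norm of the solution on $w^\pm$. Put $|v|^2=Q_+(v)+Q_-(v)$.

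For $U\in\UU_k$ and $v'=A_Uv$, apply Lemma~\ref{res}(d) to the legal word $w^-Uw^+$. By \eqref{small}, with $\epsilon=1/200$,
\[
Q_+(v)+Q_-(v')\le\epsilon^2\big(|v|^2+|v'|^2\big).
\]
Choose orthonormal coordinates in which $Q_+=q_1|v_1|^2+q_2|v_2|^2$, with $1\ge q_1\ge q_2\ge0$. Since $\det A_U=1$, there is a vector $v\ne0$ with $|v'|\le|v|$, and one with $|v'|\ge|v|$. These give $q_2\le2\epsilon^2$ and $1-q_1\le2\epsilon^2$. It follows that, for all $v$,
\[
|v_1|^2+|v_2'|^2\le4\epsilon^2\big(|v_2|^2+|v_1'|^2\big).
\]
Write $A_U=(\alpha_{ij})$, and test this inequality on $(1,0)$ and $(-\alpha_{12},\alpha_{11})$. Using also $\det A_U=1$, we find that $|\alpha_{11}|\ge100$ and that the other entries are at most $|\alpha_{11}|/100$ in modulus.

Thus $A_U$ sends $(1,\zeta)$, with $|\zeta|\le1$, to $(\alpha_{11}+\alpha_{12}\zeta)(1,\zeta')$. The map $\zeta\mapsto\zeta'$ sends the unit disc into itself and contracts distances by a factor of at least two. The multiplier $\alpha_{11}+\alpha_{12}\zeta$ has modulus at least $99$, and its logarithm is $\frac1{99}$-Lipschitz in $\zeta$.

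Any concatenation $U$ of words of $\UU_k$ therefore has a fixed point in the disc. The product of the multipliers along its orbit is the dominant eigenvalue $\Lambda_U(z)$. It is holomorphic in $z$, and $\ell_U=\log|\Lambda_U|\ge1$.

Consider the orbit of the fixed point of $U_1\dots U_r$. It enters $U_t$ within $2^{1-p}$ of the fixed point of $U_t$, since both points are images of the disc under the common suffix. Summing a geometric series, we get
\begin{equation}\label{qm}
\Lambda_{U_1\dots U_r}=e^{\theta}\prod_t\Lambda_{U_t}\qquad\text{with }|\theta|\le r2^{-p}/20 .
\end{equation}
This gives the first inequality of (a). We also have $\|A_U\|\asymp|\Lambda_U|$, with constants independent of $U$. So the second inequality follows by applying the first to long pieces of a typical itinerary.

For (b), let $m_U$ be the winding number of $\Lambda_U$ along $\Gamma_k(E)$. By \eqref{qm} with $r=2$ and $p=0$, it is additive under concatenation. Put $\mathbf m=(m_U)_{U\in\UU_k}$. The circular means of $\ell_U$ are $\mathrm{const}+m_U\log r$, and $m_U\ge0$ because $\ell_U$ is subharmonic. The circular means of $L$ are $\mathrm{const}+\nu(W_k(E))\log r$. Letting $l\to\infty$ in (a) gives $\nu(W_k(E))=\langle\lambda^k,\mathbf m\rangle$. This proves the formula for $\delta_U$. By \eqref{Wmass}, $\mathbf m$ is nonzero and bounded.
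\end{proof}

Finally, we introduce the quantities whose growth we want to establish:
\[
X_k(E)=-\log r_{w_k}(E)\ge0,\qquad s_k(E)=X_{k+1}(E)-X_k(E)\ge0 .
\]

\begin{Lemma}\label{incr}
Let $E\in\Sigma$.
\begin{enumerate}
\item[(a)] $\ell_U(E)\le s_k(E)$ for all $U\in\UU_k$.
\item[(b)] If $E$ is interior, then $L\le C(1+s_k(E))/n_k$ on $\An_k(E)$.
\item[(c)] $|s_k(E')-s_k(E)|\le2$ whenever $|E'-E|\le r_{w_{k+1}}(E)/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w=w_k$. A word $U$ of level at least two begins with $w$, so $Q_{Uw}\ge Q_w+A_U^*Q_wA_U$. By \eqref{det}, $\|A_U\|_{Q_w}\le r_w/r_{Uw}$. For $U\in\UU_k$ the word $Uw$ occurs in $w_{k+1}$, and this proves (a).

If $U$ has level two, then $Uw$ occurs in all words of level three. For $|z-E|\le y/2$ we get $r_{Uw}(z)\ge y/2\ge r_{w_{k+1}}(E)/2$, while $r_w(z)\le2r_w(E)$. So all transfer matrices of level two have norm at most $4e^{s_k(E)}$ with respect to the same form $Q_w$. This proves (b).

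Part (c) follows from Lemma~\ref{res}(b), applied to $w_k$ and $w_{k+1}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Fix an integer $P$ and a number $\epsilon$ with
\[
0<3\epsilon<\min\{\vartheta_1-\vartheta_2,\ (P-2)\vartheta_2-2\vartheta_1\}.
\]
This is where we need $\vartheta_2>0$. We keep the notation $k_1,k_2,k_3$ of Lemma~\ref{osel}, with the set $\MM$ of Lemma~\ref{hyp}.

The next proposition is the main step. It says that a bounded increment at one energy forces a large average increment nearby, at a later scale.

\begin{Proposition}\label{key}
Let $S,S'>0$, and let $j$ be large enough in terms of $S$ and $S'$. Suppose that $k$ satisfies \eqref{O1}--\eqref{O3}, that $E$ is interior for the $k$-th stretch, and that $s_{k_2}(E)\le S$. Then
\[
\int_{W_k(E)}s_{k_3}\,d\nu\ge\frac{S'}{n_k}.
\]
\end{Proposition}

\begin{proof}
For $U\in\UU_{k_3}$ put $v_U=\ell_U-|U|L$. This function is continuous on $\C$, subharmonic off $\Sigma$, and equal to $\ell_U$ on $\Sigma$. By \eqref{small}, $E$ is interior for the stretch $k_2$ too, and $\An_{k_2}(E)$ lies inside $\Gamma_k(E)$.

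\smallskip
\noindent{\it Step 1: an upper bound from the outer circle.}
Let $z\in\Gamma_k(E)$ and define $f\in\R^d$ by $f_u=\ell_u(z)-|u|L(z)$, for $u\in\UU_{k_1}$. The words of $\UU_{k_1}$ have a common suffix consisting of $p\ge cn_{k_1}/n_k$ words of $\UU_k$. By \eqref{O1}, $2^{-p}n_{k_3}/n_{k_1}$ is as small as we wish when $j$ is large. Lemma~\ref{hyp}(a) gives
\begin{gather*}
v_U(z)=(B(k_1,k_3)f)_U+O(2^{-p}n_{k_3}/n_{k_1}),\\
|\langle\lambda^{k_1},f\rangle|\le C2^{-p}/n_{k_1},\qquad |f|\le Cn_{k_1}L(z).
\end{gather*}
For the last bound, note that $\ell_u\ge1$ implies $\sum_u\lambda_u^{k_1}\ell_u\le2L$.

Split $f$ into a multiple of $h^{k_1}$ and a vector of $(\lambda^{k_1})^\perp$, and use \eqref{O2}. We obtain
\[
v_U\le\beta L+1\quad\text{on }\Gamma_k(E),\qquad\text{where }\beta=Cn_{k_1}e^{((P-1)\vartheta_2+\epsilon)j}.
\]

Let $g_U\ge0$ be the harmonic function on $\widehat\C\setminus\Sigma$ with boundary values $\ell_U$ on $W_k(E)$ and zero on the rest of $\Sigma$. These boundary values are continuous, since $\Gamma_k(E)$ does not meet $\Sigma$. By the maximum principle,
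\begin{equation}\label{maxpr}
v_U\le\beta L+g_U+1\qquad\text{inside }\Gamma_k(E).
\end{equation}
Since $\nu$ is the harmonic measure at infinity, Lemma~\ref{incr}(a) gives
\begin{equation}\label{inf}
g_U(\infty)=\int_{W_k(E)}\ell_U\,d\nu\le\int_{W_k(E)}s_{k_3}\,d\nu .
\end{equation}

\smallskip
\noindent{\it Step 2: a lower bound on the inner annulus.}
Put $D=e^{((P-2)\vartheta_2-\epsilon)j}$. By Lemma~\ref{hyp}(b) and \eqref{O3}, there is a word $U\in\UU_{k_3}$ for which the means of $v_U$ over the two boundary circles of $\An_{k_2}(E)$ differ by at least $cD$. So $|v_U(z_1)|\ge cD$ at some point $z_1\in\An_{k_2}(E)$.

By Lemma~\ref{hyp}(a) with $p=0$, we have $\sum_U\lambda_U^{k_3}v_U(z_1)=O(1/n_{k_3})$, and all the weights are $\asymp1/n_{k_3}$. Hence, after changing $U$ if necessary, $v_U(z_1)\ge cD-C$.

On the other hand, Lemma~\ref{incr}(b) and \eqref{O1} give
\[
\beta L(z_1)\le C(1+S)\frac{\beta}{n_{k_2}}\le C(1+S)\,e^{(\vartheta_2-\vartheta_1+3\epsilon)j}D .
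\]
The exponent is negative. So for large $j$, \eqref{maxpr} yields $g_U(z_1)\ge cD$.

\smallskip
\noindent{\it Step 3: passing to infinity.}
Let $\Gamma=\Gamma_{k_2}(E)$. By Lemma~\ref{annulus}, Harnack's inequality holds on $\An_{k_2}(E)$ with a uniform constant. So $g_U\ge cD$ on $\Gamma$, and $\max_\Gamma L\le Ct$ with $t=\frac12\min_\Gamma L$. By the maximum principle, $g_U\ge cDL/t$ inside $\Gamma$.

Let $\nu_t$ be the Riesz measure of $\max\{L,t\}$. It is carried by $\{L=t\}$, and it is the harmonic measure at infinity of $\{L>t\}$. Since $\max\{L,t\}=L$ near $\Gamma$, it gives mass $\nu(W_{k_2}(E))$ to the inside of $\Gamma$. Therefore, by \eqref{Wmass} and \eqref{O1},
\[
g_U(\infty)=\int g_U\,d\nu_t\ge\frac{cD}{n_{k_2}}\ge\frac c{n_k}\,e^{((P-2)\vartheta_2-2\vartheta_1-3\epsilon)j}.
\]
This exponent is positive, and \eqref{inf} completes the proof.
\end{proof}

\begin{Proposition}\label{super}
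For $\nu$-almost every $E$ in the interior of $\KK$, we have $X_k(E)/k\to\infty$.
\end{Proposition}

\begin{proof}
For $q\in(0,1)$ let $E(q)=\min\{E:\nu((-\infty,E])=q\}\in\Sigma$. This nondecreasing map sends Lebesgue measure to $\nu$, and we regard $s_k$ and $X_k$ as functions of $q$. It is enough to work in a dyadic interval $J$ whose image has closure in the interior of $\KK$. For large $k$, all the energies $E(q)$ with $q\in J$ are then interior.

Fix $S>0$. Choose $j$ as in Lemma~\ref{osel} and Proposition~\ref{key}, with $S'=16C_1(2S+2)$, where $C_1$ is the constant in \eqref{Wmass}. Let $\mathcal N$ be the set of large $k$ satisfying \eqref{O1}--\eqref{O3}.

To $k\in\mathcal N$ we attach two partitions of $J$ into dyadic intervals of equal length. The {\it coarse} cells have length in $[8C_1/n_k,16C_1/n_k)$. The {\it fine} cells have length in $[c_1/n_{k_3+1},2c_1/n_{k_3+1})$, where $c_1$ is a small constant. By \eqref{O1}, the number of fine cells in a coarse cell is bounded by some $N_0$ independent of $k$. Define $Y_k$ on each fine cell $I'$ by
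\[
Y_k=\min\Big\{SN_0,\ \inf_{I'}s_{k_2}+\inf_{I'}s_{k_3}\Big\}.
\]
We claim that the mean of $Y_k$ over every coarse cell $I$ is at least $S/2$.

This is clear if $s_{k_2}>S$ on the middle half of $I$. Otherwise, take $q_0$ in the middle half with $s_{k_2}(q_0)\le S$. By \eqref{Wmass}, the parameters of $W_k(E(q_0))$ form an interval $I_0\subset I$ at distance at least $|I|/8$ from the ends of $I$. Proposition~\ref{key} gives
\[
\int_{I_0}s_{k_3}\,dq\ge(2S+2)|I| .
\]
By Lemma~\ref{incr}(c) and \eqref{rmass}, each $q$ belongs to an interval of length at least $c/n_{k_3+1}$ in whose interior $s_{k_3}\ge s_{k_3}(q)-2$. If $c_1$ is small, this interior contains one of the two neighbours of the fine cell of $q$. Summing over the fine cells that meet $I_0$, we get
\[
(2S+2)|I|\le2|I|+2\sum_{I'\subset I}|I'|\inf_{I'}s_{k_3}.
\]
So the mean of the untruncated function is at least $S$. Truncation at $SN_0$ preserves this bound, because one cell with value $SN_0$ already gives mean at least $S$. The claim follows.

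Since $n_{k+1}\ge2n_k$, there is an integer $j_1$ such that the coarse partition of $k'$ refines the fine partition of $k$ whenever $k'\ge k+j_1$. Subtract from $Y_k$ its means over the coarse cells. Along each residue class of $k\in\mathcal N$ modulo $j_1$, we obtain a uniformly bounded sequence of martingale differences. The strong law of large numbers and the density of $\mathcal N$ give
\[
\liminf_{K\to\infty}\frac1K\sum_{k\in\mathcal N,\ k\le K}Y_k\ge\frac S4\qquad\text{almost everywhere on }J .
\]
The sum is at most $\sum_{k\le K}(s_{k_2}+s_{k_3})\le2X_{K+Pj+1}$. Hence $\liminf X_K/K\ge S/8$ almost everywhere, and $S$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The non-free energies are covered by the interiors of countably many intervals $\KK$. So it suffices to consider $E\in\Sigma$ with $X_k(E)/k\to\infty$. Recall that $\log n_k=\vartheta_1k+o(k)$.

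If $e^{-X_{k+1}}<\epsilon\le e^{-X_k}$, then \eqref{rmass} gives
\[
0\le\frac{\log\nu([E-\epsilon,E+\epsilon])}{\log\epsilon}\le\frac{\log(Cn_{k+1})}{X_k(E)}\longrightarrow0 .
\]
Every legal word of length $2n_k$ contains $w_k$. So for $2n_k\le n<2n_{k+1}$, \eqref{HS} gives
\[
e^{X_k(E)}\le n\max_{j\le n}\|A_j(x,E)\|^2,
\]
and the second limit follows.

(ii) The set of $E\in\Sigma$ where the local dimension of $\nu$ is zero has packing dimension zero \cite[Proposition 2.3]{Fa}. It has full $\nu$-measure. For almost every $x$ it therefore carries $\mu_{T^nx}$ for all $n$, and hence all spectral measures of $H_x$.

For the last assertion we use the resolvent identity for $P_x$, as in \cite{KKL,DT}:
\[
P_x(\alpha,t)=\frac1{\pi t}\int_\R\sum_{|n|>t^\alpha}|\psi_E(n)|^2\,dE,\qquad\psi_E=(H_x-E-i/t)^{-1}\delta_0 .
\]
Since $\Sigma$ has no free energy, we may take a single $M$ that works for finitely many intervals $\KK$ whose interiors cover $\Sigma$. By Egorov's theorem there is an increasing sequence of compact sets $F\subset\Sigma$, exhausting $\nu$, on each of which $X_k/k\to\infty$ uniformly. For almost every $x$ they also exhaust $\mu_x$.

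Fix one of these sets and an integer $R\ge1$. By the spectral theorem, the energies with $\dist(E,F)>R/t$ contribute at most $\mu_x(\R\setminus F)+2/(\pi R)$ to $P_x(\alpha,t)$.

Now let $\dist(E,F)\le R/t$, put $z=E+i/t$, and choose $k$ with $n_k\le t^{\alpha/2}<n_{k+1}$. For large $t$ we have $r_{w_k}\le1/t$ on $F$, and so $r_{w_k}(z)\le(R+2)/t$. Cut $\Z$ into blocks of length $8(R+2)n_k$. Each block contains $4(R+2)$ disjoint copies of $w_k$, so its resolution at $z$ is at most $1/(4t)$.

Let $m_l\le t^2$ be the squared norm of $\psi_E$ on the $l$-th block, where block $0$ contains the origin. Since $\dist(z,\Sigma)\ge1/t$, Lemma~\ref{res}(d) gives $m_l\le(m_{l-1}+m_{l+1})/16$ for $|l|\ge2$. By iteration, $m_l\le t^28^{1-|l|}$. The sites $|n|>t^\alpha$ lie in blocks with $|l|\ge t^{\alpha/2}/(8R+16)-1$. Hence the contribution of these energies, which form a bounded set, tends to zero. We conclude that
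\[
\limsup_{t\to\infty}P_x(\alpha,t)\le\mu_x(\R\setminus F)+\frac2{\pi R},
\]
and the right side can be made arbitrarily small.
\end{proof}

\end{document}
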